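# Global Stability in Kähler Manifolds by Continuation of First Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pereira's theorem that a holomorphic foliation of a compact Kähler manifold with one compact leaf of finite holonomy has only such leaves. On the space of germs of first integrals the foliation is defined by a single submersion, and one volume-preserving flow gives both halves of a connectedness argument. Neither Reeb's local stability theorem nor any finiteness theorem for groups is needed. The stability theorem of Edwards–Millett–Sullivan and Holmann for compact foliations of Kähler manifolds follows as well.

## 1. Introduction

In codimension one, Reeb's global stability theorem lets a single compact leaf with finite fundamental group control a whole foliation. Brunella [Br] obtained a version for transversely holomorphic foliations of complex codimension one. In higher codimension Reeb's statement fails, but Pereira showed that a Kähler form restores stability. Throughout, $M$ is connected and foliations are nonsingular.

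**Theorem 1** [Pe]. *Let $M$ be a compact Kähler manifold and $\mathcal F$ a holomorphic foliation of $M$, of any codimension $q$. If some leaf is compact and has finite holonomy group, then the same is true of all leaves.*

The proof in [Pe] uses the volume of a leaf multiplied by the order of its holonomy group. On the set of compact leaves with finite holonomy, this function is shown to be locally constant by Reeb's local stability theorem, the genericity of leaves without holonomy, and Stokes' theorem. A leaf in the boundary of that set is then treated in three steps: it is compact, its holonomy has finite exponent, and its holonomy is finite by linearization and Burnside's theorem [Bu]. Burnside's theorem can be traded for an argument of Epstein on subgroups of finite index; see [Ep, §7.2] and Lemma 2 of Ribón's paper [Ri], which describes the set of all compact leaves. The preprint [MaS] announces the conclusion without the Kähler hypothesis. It also relies on Burnside's theorem, and its Proposition 5.7 takes for granted that a boundary leaf is a limit of leaves of bounded order.

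We keep Pereira's function and his appeal to connectedness, but define the function on all of $M$, allowing the value $+\infty$. One flow then shows that it is lower semicontinuous everywhere and locally constant where finite, so boundary leaves need no separate study. The tools are the identity theorem, the flow of a vector field, and Cartan's formula.

The two constructions we combine are classical. Describing holonomy by germs of first integrals goes back to Haefliger [Ha], and the Hausdorff property we use is the one known for holonomy groupoids of analytic foliations [Wi]. The flow is Ehresmann's parallel transport [Eh] for the symplectic connection [McS, Ch. 6]. Semicontinuity of the unweighted volume appears in [Ep] and [EMS], and Lessa [Le] deduces local stability from a semicontinuity theorem involving holonomy coverings. In [DPPT] these coverings are assembled into a Kähler family, with Theorem 1 as an input.

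For foliations with only compact leaves, the stability question is whether the leaf space is Hausdorff. In general it need not be [Su]. As in [Pe], our argument also recovers the positive answer in the Kähler case.

**Corollary** [EMS, Ho]. *Let $\mathcal F$ be a holomorphic foliation with all leaves compact on a Kähler manifold $M$, which may be noncompact. Then all holonomy groups are finite, the volumes of the leaves are bounded, and the leaf space is Hausdorff.*

## 2. The Volume of the Holonomy Covering

Let $(M,\omega)$ be a Kähler manifold and $\mathcal F$ a holomorphic foliation with leaves of dimension $d$ and codimension $q$. Leaves carry their manifold topology, and volumes are measured with $\omega^d$. Writing $L_p$ for the leaf through $p$, put
$$
T(p)=|\mathrm{Hol}(L_p)|\cdot \mathrm{vol}(L_p)\ \in\ (0,+\infty],\qquad p\in M .
$$

By a *first integral* we mean a holomorphic submersion $u:U\to\mathbb C^q$, defined on an open set $U\subset M$, with $\ker du=T\mathcal F$. Let $E$ be the set of all germs $u_p$ of first integrals. Give it the usual topology, in which the sets $\{u_p: p\in U\}$ form a basis. There are two natural maps,
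$$
\pi:E\to M,\quad \pi(u_p)=p,\qquad\qquad f:E\to\mathbb C^q,\quad f(u_p)=u(p).
$$
The map $\pi$ is a surjective local homeomorphism. We use it to pull back the complex structure and the Kähler form, still denoted by $\omega$. On the basic open set defined by $u$ we have $f=u\circ\pi$, so $f$ is a holomorphic submersion defining $\pi^*\mathcal F$. For $e\in E$, let $\Lambda_e$ be the connected component of $f^{-1}(f(e))$ containing $e$.

**Lemma 1.** *The space $E$ is Hausdorff. If $p=\pi(e)$, then $\pi:\Lambda_e\to L_p$ is a covering of degree $|\mathrm{Hol}(L_p)|$. In particular, $\mathrm{vol}(\Lambda_e)=T(p)$.*

*Proof.* Germs at different points are separated by $\pi$. Represent two distinct germs at the same point by $u$ and $u'$ on a connected open set $U$. By the identity theorem $u_y\ne u'_y$ for every $y\in U$, so $u$ and $u'$ define disjoint open subsets of $E$.

Since $\Lambda_e$ is connected and tangent to $\pi^*\mathcal F$, it projects into $L_p$. Take a foliated chart $(z,w)$ with values in a polydisc of $\mathbb C^d\times\mathbb C^q$, and a plaque $P=\{w=a\}$ of $L_p$. A germ of first integral at $y\in P$ does not depend on $z$. It therefore equals $(g\circ w)_y$ for a unique germ $g$ at $a$ of a local biholomorphism of $\mathbb C^q$. Thus $\pi^{-1}(P)$ is the disjoint union of the sets
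$$
P_g=\{(g\circ w)_y: y\in P\}.
$$
Each $P_g$ is a connected open subset of a fibre of $f$, mapped biholomorphically onto $P$. Hence every plaque of $L_p$ is evenly covered by $\Lambda_e$.

Lifting a path of $L_p$ amounts to continuing a first integral along a chain of plaques. Write $e=(g\circ w)_p$, and let $\gamma$ be a loop in $L_p$ at $p$, with holonomy $h_\gamma$ in the coordinate $w$. First integrals are constant on plaques, so continuation along $\gamma$ turns $g\circ w$ into $g\circ h_\gamma^{-1}\circ w$. The lift of $\gamma$ therefore closes up exactly when $h_\gamma=\mathrm{id}$. The degree is thus the index in $\pi_1(L_p,p)$ of the kernel of the holonomy representation, which is $|\mathrm{Hol}(L_p)|$. ∎

## 3. A Lemma about Kähler Submersions

The next lemma holds for any holomorphic submersion $f:E\to\mathbb C^q$ of a Hausdorff Kähler manifold. No properness is assumed.

**Lemma 2.** *Let $e\in E$.*

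(a) *If $\mathrm{vol}(\Lambda_e)>c$, then $\mathrm{vol}(\Lambda_x)>c$ for all $x$ near $e$.*

(b) *If $\Lambda_e$ is compact, then for all $x$ near enough to $e$ the component $\Lambda_x$ has the same volume as $\Lambda_e$ and lies in any prescribed neighbourhood of $\Lambda_e$.*

*Proof.* For $v\in\mathbb C^q$, let $X_v$ be the real vector field orthogonal to the fibres with $df(X_v)=v$. It depends $\mathbb R$-linearly on $v$. Since $E$ is Hausdorff, $X_v$ has a well-defined local flow $\varphi_v^t$, and each $\varphi_v^t$ is a diffeomorphism between open subsets of $E$. As $f\circ\varphi^t_v=f+tv$, the flow carries fibres into fibres.

The fibres are complex submanifolds, so $X_v$ is also $\omega$-orthogonal to them. In other words, $i_{X_v}\omega$ restricts to zero on every fibre. Because $d\omega=0$, Cartan's formula gives
$$
\frac{d}{dt}(\varphi_v^t)^*\omega=(\varphi_v^t)^*\,d(i_{X_v}\omega),
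$$
and the right side also restricts to zero on every fibre. Hence $\varphi_v:=\varphi_v^1$ preserves fibrewise volume wherever it is defined.

Let $K$ be a compact connected neighbourhood of $e$ in $\Lambda_e$. Since $X_0=0$ and $K$ is compact, $\varphi_v$ is defined on $K$ for all $v$ in a small ball $B$ around $0$. The map $(v,y)\mapsto\varphi_v(y)$, with $y\in\Lambda_e$, has invertible differential $(v,\xi)\mapsto X_v(e)+\xi$ at $(0,e)$. So the union of the sets $\varphi_v(K)$, $v\in B$, is a neighbourhood of $e$ in $E$. Each of these sets is connected and lies in a fibre. Consequently, for every $x$ in this neighbourhood there is $v\in B$ with
$$
\varphi_v(K)\subset\Lambda_x\qquad\text{and}\qquad \mathrm{vol}(\varphi_v(K))=\mathrm{vol}(K).
$$

For (a), the sets $K$ exhaust the connected manifold $\Lambda_e$, so we can choose one with $\mathrm{vol}(K)>c$.

For (b), choose $K=\Lambda_e$. Then $\varphi_v(K)$ is both open and compact in $\Lambda_x$, so it equals $\Lambda_x$. Shrinking $B$ keeps it in the prescribed neighbourhood. ∎

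## 4. Proof of Theorem 1

We use the compactness of $M$ only to know that
$$
\text{every leaf of finite volume is compact.}\tag{$*$}
$$
To see this, cover $M$ by finitely many foliated charts, each relatively compact in a larger one. Their plaques are relatively compact in the leaves and have volume at least some $\varepsilon>0$. Distinct plaques of one chart are disjoint. A leaf of finite volume is therefore a finite union of plaques, and so is compact.

By $(*)$, $T(p)$ is finite exactly when $L_p$ is compact with finite holonomy. The hypothesis thus provides a point $p_0$ with $c:=T(p_0)<\infty$. Consider the nonempty set
$$
A=\{p\in M: T(p)\le c\}.
$$
Recall that $\pi$ is open and surjective, and that $T(\pi(e))=\mathrm{vol}(\Lambda_e)$ by Lemma 1. Lemma 2(a) then says that the complement of $A$ is open. If $\pi(e)\in A$, then $\Lambda_e$ is a finite covering of a compact leaf, hence compact, and Lemma 2(b) shows that $T$ is constant near $\pi(e)$. So $A$ is open as well. Since $M$ is connected, $A=M$, and every leaf is compact with finite holonomy. ∎

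*Proof of the Corollary.* Here $(*)$ holds by hypothesis. In any foliation the leaves with trivial holonomy fill a residual set [EMT], so $T$ is finite at some point. The argument above gives $T\le c$ on $M$. Hence all holonomy groups are finite and all leaves have volume at most $c$.

Two distinct leaves, being compact, have disjoint neighbourhoods. Let $W$ be the one containing $L_p$, and choose $e\in\pi^{-1}(p)$. By Lemma 2(b), applied with the neighbourhood $\pi^{-1}(W)$ of $\Lambda_e$, all leaves meeting a small open ball around $p$ lie in $W$. Their union is a saturated open neighbourhood of $L_p$ inside $W$. Doing the same for the other leaf separates the two in the leaf space. ∎

*Remark.* The argument also covers the more general setting indicated at the end of [Pe]. Suppose that $\mathcal F$ is a smooth foliation with oriented leaves of real dimension $k$, and that $\eta$ is a closed $k$-form positive on them. Measure volumes with $\eta$, and define $X_v$ by requiring that $df(X_v)=v$ and that $i_{X_v}\eta$ restrict to zero on the fibres. This determines $X_v$, because $Y\mapsto i_Y\eta$ maps the tangent space of a fibre isomorphically onto its $(k-1)$-forms. Lemma 2 then holds with $\eta$ in place of $\omega$.

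For $E$, take the germs $g\circ w$ with $g$ in the holonomy pseudogroup. This space is Hausdorff when $\mathcal F$ is transversely quasi-analytic, in the sense that a holonomy map with connected domain is the identity as soon as it is the identity on a nonempty open set. The rest of the proof is unchanged.
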